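# Generic lens rigidity for obstacles with arbitrary trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, within an explicit residual class of smooth obstacles in $\mathbb R^n$, the Taylor series of the travelling time at a single ray determines the whole trajectory of that ray. Hence the travelling times, or the scattering length spectrum, determine every part of the boundary that scattering rays reach. No assumption is made on trapping, convexity or conjugate points. We also prove that every non-trapping planar obstacle is determined by its lens data among all smooth obstacles. Finally, we construct two smooth obstacles with the same lens data whose illuminated boundaries differ.

## 1. Introduction

### Setting

An *obstacle* is a non-empty compact domain $K\subset\mathbb R^n$, $n\ge2$, possibly disconnected, with $C^\infty$ boundary and connected complement $\Omega_K$. Its outward unit normal is $\nu$. All obstacles lie inside a fixed sphere $S$ centred at the origin. Put $d=n-1$. A *ray* is a unit vector based on $S$ and pointing strictly inward. Rays form a manifold $\mathcal R$ of dimension $2d$.

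A billiard trajectory is *regular* if it meets $\partial K$ only transversally, and only finitely often in bounded time. A ray $\rho$ is *regular* if its trajectory $\gamma_K(\rho)$ is regular and returns to $S$. In that case we denote

- its entry point by $x_0$, its reflection points by $x_1,\dots,x_k$, and its exit point by $x_{k+1}$;
- its successive unit directions by $v_0,\dots,v_k$;
- its length, or *travelling time*, by $t_K(\rho)$.

We use the following standard facts [CFS, Ch. 6], [PS]. The billiard flow preserves Liouville measure, and almost every trajectory is regular. Regular rays form an open set of full measure. Near a regular ray, the map sending $\rho$ to the oriented line $x_j+\mathbb Rv_j$ is a local diffeomorphism. In particular, $\rho\mapsto x_j$ is a submersion to $\partial K$ or $S$.

The *lens data* are the map $\rho\mapsto(x_{k+1},v_k,t_K)$, up to null sets. The *scattering length spectrum* assigns to each pair of directions $(\omega,\theta)$ the set of sojourn times
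$$T=t_K+v_0\cdot x_0-v_k\cdot x_{k+1}$$
of regular rays with $(v_0,v_k)=(\omega,\theta)$. In the standard setting of [PS], admitting all generalized geodesics changes this spectrum only for a null set of $(\omega,\theta)$.

The *accessible boundary* $\partial_aK$ is the closure of the set of reflection points of regular rays. The *trapped set* consists of the phase points whose trajectory is bounded in at least one time direction.

### Previous results

The basic question is whether these data determine $K$. An example of Livshits [M, Ch. 5] shows that inaccessible parts of the boundary can exist, and they cannot be recovered. The main positive results are as follows.

- Under non-degeneracy assumptions, obstacles with the same data have conjugate flows off their trapped sets. Star-shaped obstacles and certain real-analytic ones are determined [S1], [NS2].
- Finite disjoint unions of strictly convex bodies are determined within that class. This is due to Noakes and Stoyanov [NS1], [NS3], and [GNS] gives a Riemannian version.
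- Stoyanov [S2] proved uniqueness for non-degenerate obstacles when both satisfy two further conditions. The trapped rays must form a totally disconnected set, and the rays with two conjugate reflection points must lie in a locally finite union of codimension-two submanifolds.

The first condition of [S2] fails already for two discs, and the genericity of the second is left open there. To my knowledge, no generic uniqueness theorem allowing arbitrary trapping was known. Uniqueness for all non-trapping obstacles, raised as an open problem in [S2], was not known in any dimension.

### New results

**Definition.** A point $p\in\partial K$ is *transcendental* if, in some Cartesian coordinates, $\partial K$ is near $p$ the graph of a function $f(u_1,\dots,u_d)$ whose Taylor series $\hat f$ at $p$ satisfies no algebraic differential equation. This means that the series $u_1,\dots,u_d$ and $\partial^\alpha\hat f$, $\alpha\in\mathbb N^d$, are algebraically independent over $\mathbb R$. An obstacle is *transcendental* if almost every boundary point is.

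This condition is local and makes no reference to the dynamics.

**Theorem 1 (one ray suffices).** Let $\rho$ be regular for obstacles $K$ and $L$, with $k$ and $l$ reflections respectively. Suppose that $t_K$ and $t_L$ have the same Taylor series at $\rho$, and that the reflection points of $\gamma_K(\rho)$ are transcendental. Then $l\ge k$.

If $l=k$, then $\gamma_K(\rho)=\gamma_L(\rho)$, and $\partial K$ and $\partial L$ agree to infinite order at every reflection point. In particular, this conclusion holds if the reflection points of both trajectories are transcendental.

**Theorem 2 (generic rigidity).**

(a) For every obstacle $K$, a $C^\infty$-residual set of embeddings $\partial K\to\mathbb R^n$ have images all of whose points are transcendental.

(b) If $K,L$ are transcendental and $t_K=t_L$ on a measurable set $E\subset\mathcal R$, then $\gamma_K(\rho)=\gamma_L(\rho)$ for almost every $\rho\in E$.

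(c) Suppose that $K,L$ are transcendental and have almost everywhere the same travelling times, or almost everywhere the same scattering length spectrum. Then $\partial_aK=\partial_aL$. If the trapped set of $K$ has measure zero, then $K=L$.

(d) Let $K$ be transcendental with trapped set of measure zero. Every other obstacle with almost everywhere the same travelling times has strictly larger boundary area.

The next theorem has no genericity assumption, and no assumption on $L$.

**Theorem 3 (non-trapping obstacles).** Suppose that one of the following holds.

(a) $n=2$, and no segment in $\overline{\Omega_K}$ is perpendicular to $\partial K$ at both ends. This includes every non-trapping planar obstacle.

(b) $n\ge2$, and $\overline{\Omega_K}$ carries a smooth function $\phi$ without critical points such that $\operatorname{Hess}\phi\ge0$ and $\partial_\nu\phi>0$.

Then every obstacle $L$ with the same lens data equals $K$.

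One might expect Livshits' phenomenon to be the only obstruction, so that the accessible boundary is always determined. This is false. Some hypothesis is therefore necessary in Theorem 2(b),(c).

**Theorem 4.** There are smooth topological discs $K,L\subset\mathbb R^2$ with the same lens data and $\partial_aK\ne\partial_aL$. A non-empty open set of rays has one reflection for $K$ and three for $L$.

I do not prove that a generic obstacle has its whole boundary accessible, nor that every non-trapping obstacle is rigid when $n\ge3$. Theorem 2 also does not cover special shapes, such as unions of balls, to which earlier results apply.

**Methods.** The proof of Theorem 1 reads the first variation of length as an identity between Kähler differentials, in which the terms at the mirrors no longer vanish. The use of Lie derivatives on Kähler differentials comes from Ax [A]. The elimination in Lemma 2 follows Abel's method for functional equations.

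Theorem 3 uses layer stripping, in the spirit of [SUV]. Its planar sweep was suggested by the escape functions of Morawetz, Ralston and Strauss [MRS]. Theorem 4 uses the edge-ray principle of nonimaging optics [WMB].

## 2. Proof of Theorem 1

### 2.1. Differentials

Choose coordinates $z_1,\dots,z_{2d}$ on $\mathcal R$ centred at $\rho$, and let $F$ be the fraction field of $\mathbb R[[z]]$. In this section, smooth functions near $\rho$ are replaced by their Taylor series. Thus $x_j,v_j\in F^n$.

Let $\mathcal V$ be the $F$-space of derivations spanned by the $\partial/\partial z_i$. Put
$$V_j=\{X\in\mathcal V:Xx_j=0\}.$$
This subspace has dimension $d$.

We shall use the following observation. Let $x\in x_j+Fv_j$ and $X\in\mathcal V$.

> $(*)$ If $X$ kills $x$, and also kills either $v_j$ or $x-sv_j$ for some $0\ne s\in F$, then $X=0$.

Indeed, $X(sv_j)=0$ and $v_j\cdot Xv_j=0$ imply $Xv_j=0$. So in either case $X$ kills the oriented line $(v_j,\,x-(x\cdot v_j)v_j)$, which provides local coordinates on $\mathcal R$.

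Let $W$ be the $F$-vector space of Kähler differentials of $F$ over $\mathbb R$, with universal derivation $\mathbf d:F\to W$. This is much larger than the space of ordinary one-forms. We need three standard facts ([E, Ch. 16], [A]).

1. Elements of $F$ that are algebraically independent over $\mathbb R$ have $F$-linearly independent differentials.
2. Each $X\in\mathcal V$ defines an $F$-linear contraction $\iota_X:W\to F$ with $\iota_X\mathbf dh=Xh$.
3. Each $X\in\mathcal V$ defines an $\mathbb R$-linear map $\mathcal L_X:W\to W$ with
$$\mathcal L_X(g\,\mathbf dh)=(Xg)\,\mathbf dh+g\,\mathbf d(Xh).$$

A *monic operator in $\mathcal L_X$* is an expression
$$Q=\mathcal L_X^r+q_{r-1}\mathcal L_X^{r-1}+\dots+q_0,\qquad q_i\in F.$$
Call $\zeta\in W$ *$X$-finite* if some such operator kills it. Any $F$-linear combination of elements killed by $\mathcal L_X$ is $X$-finite, because all its iterates lie in the span of those elements. This applies in particular to combinations of differentials of functions killed by $X$.

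For each reflection define
$$\eta_j=(v_{j-1}-v_j)\cdot\mathbf dx_j\in W.$$
The reflection law gives $\iota_X\eta_j=0$ for all $X\in\mathcal V$.

If $b-a=sv$ and $v\cdot v=1$, then $\mathbf ds=v\cdot(\mathbf db-\mathbf da)$. Summing over the segments of the trajectory gives
$$\mathbf dt_K=v_k\cdot\mathbf dx_{k+1}-v_0\cdot\mathbf dx_0+\sum_{j=1}^k\eta_j.\tag{1}$$

### 2.2. Separating the mirrors

**Lemma 1.** Each reflection has an associated $F$-subspace $M_j\subset W$ that contains $\eta_j$, is invariant under all $\mathcal L_X$, and has the following properties.

(a) If $X\in V_j$, every element of $M_j$ is $X$-finite.

(b) If the reflection point is transcendental, then $\eta_j\ne0$, and for $X\notin V_j$ every monic operator in $\mathcal L_X$ is injective on $M_j$.

*Proof.* Write $x_j=(u,f(u))$ in Cartesian coordinates, using those of the Definition if the point is transcendental. Put $f_\alpha=(\partial^\alpha f)(u)\in F$. Let $M_j$ be spanned by the elements
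$$\kappa_\alpha=\mathbf df_\alpha-\sum_{a=1}^d f_{\alpha+e_a}\mathbf du_a,\qquad\alpha\in\mathbb N^d.$$
The vector $v_{j-1}-v_j$ is a non-zero multiple of $(-\nabla f,1)$. Hence $\eta_j=c\kappa_0$ with $0\ne c\in F$.

The chain rule reads $Xf_\alpha=\sum_a f_{\alpha+e_a}Xu_a$. On substituting it into $\mathcal L_X\kappa_\alpha$, the terms containing $\mathbf d(Xu_a)$ cancel, and we obtain
$$\mathcal L_X\kappa_\alpha=\sum_a(Xu_a)\,\kappa_{\alpha+e_a}.\tag{2}$$
Since $X\in V_j$ exactly when $Xu=0$, this proves invariance and (a).

Suppose the point is transcendental. Since $u$ is a submersion, substitution of $u$ into formal series is injective. So the $u_a$ and $f_\alpha$ are algebraically independent in $F$, and the $\kappa_\alpha$ are linearly independent.

Identify $M_j$ with the polynomial space $F[\xi_1,\dots,\xi_d]$ by $\kappa_\alpha\mapsto\xi^\alpha$. By (2), $\mathcal L_X$ acts as multiplication by $\sum_a(Xu_a)\xi_a$ plus differentiation of the coefficients. For $X\notin V_j$ it therefore raises the degree of every non-zero polynomial by exactly one. This proves (b). ∎

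In the next lemma the reflections may belong to either obstacle.

**Lemma 2.** Let $(M,V)$ belong to a transcendental reflection. Let $(M^i,V^i)$, $1\le i\le r$, belong to arbitrary reflections with $V^i\ne V$. Then
$$M\cap(M^1+\dots+M^r)=0.$$

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Suppose $\zeta=\zeta^1+\dots+\zeta^r\in M$ with $\zeta^i\in M^i$. The spaces $V^r$ and $V$ have equal dimension, so there is $X\in V^r\setminus V$.

By Lemma 1(a), some monic operator $Q$ in $\mathcal L_X$ kills $\zeta^r$. Then
$$Q\zeta\in M\cap(M^1+\dots+M^{r-1})=0.$$
Lemma 1(b) gives $\zeta=0$. ∎

The next lemma replaces any assumption about conjugate points.

**Lemma 3.** Suppose that $k\ge1$ and all reflection points of $\gamma_K(\rho)$ are transcendental.

(a) Let $1\le i\le j\le k+1$, and let $a=x_i-sv_{i-1}$ with $0\ne s\in F$. If $X\in V_j$ and $Xa=0$, then $X=0$. In particular, taking $a=x_{i-1}$, the spaces $V_0,\dots,V_{k+1}$ have pairwise zero intersection.

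(b) If $Xv_0=Xv_k=0$, then $X=0$.

*Proof.* (a) We use induction on $j-i$. The case $j=i$ is $(*)$. Let $j>i$. By induction, $V_i,\dots,V_{j-1}$ are pairwise distinct.

Put $\ell=s+\sum_{r=i}^{j-1}|x_{r+1}-x_r|$. As in (1),
$$\eta_i+\dots+\eta_{j-1}=\mathbf d\ell-v_{j-1}\cdot\mathbf dx_j+v_{i-1}\cdot\mathbf da.$$
Contracting with $X$ gives $X\ell=0$. The right side is therefore $X$-finite, and is killed by some monic operator $Q$ in $\mathcal L_X$.

Lemma 2 now gives $Q\eta_i=0$, so $X\in V_i$ by Lemma 1(b). Thus $X$ kills both $x_i$ and $a$, and $(*)$ gives $X=0$.

(b) By (1), the sojourn time satisfies
$$\mathbf dT=x_0\cdot\mathbf dv_0-x_{k+1}\cdot\mathbf dv_k+\sum_{j=1}^k\eta_j.\tag{3}$$
Contraction gives $XT=0$, so $\sum\eta_j$ is $X$-finite. As in (a), it follows that $X\in V_1$. Thus $X$ kills $x_1$ and $v_0$, and $(*)$ applies. ∎

### 2.3. Comparing the trajectories

Write $y_i,w_i,\eta_i',M_i',V_i'$ for the objects associated with $L$. We have $x_0=y_0$, $v_0=w_0$ and $t_K=t_L$ in $F$. The case $k=0$ is trivial, so let $k\ge1$.

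We first eliminate the exit points, which are not part of the data. By contraction of (1), the ordinary one-forms
$$\lambda=v_k\cdot dx_{k+1},\qquad\lambda'=w_l\cdot dy_{l+1}$$
have the same Taylor series. Each is the pullback of the canonical one-form of $T^*S$ by a local diffeomorphism. So the equation $\iota_Yd\lambda=\lambda$ defines a non-zero $Y\in\mathcal V$, and $\lambda'$ defines the same $Y$. It corresponds to the radial vector field in the fibres of $T^*S$. Consequently
$$Yx_{k+1}=Yy_{l+1}=0.$$

Subtracting the two versions of (1) gives
$$\sum_j\eta_j-\sum_i\eta_i'=w_l\cdot\mathbf dy_{l+1}-v_k\cdot\mathbf dx_{k+1}.$$
The right side is $Y$-finite. For some monic operator $Q$ in $\mathcal L_Y$ we therefore have
$$\sum_{j=1}^kQ\eta_j=\sum_{i=1}^lQ\eta_i'.\tag{4}$$

Since $0\neq Y\in V_{k+1}$, Lemma 3 shows that $Y\notin V_j$ for $1\le j\le k$. Hence each $Q\eta_j$ is a non-zero element of $M_j$. The spaces $V_1,\dots,V_k$ are distinct, so by (4) and Lemma 2 each of them occurs among $V'_1,\dots,V'_l$. This proves $l\ge k$.

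Suppose $l=k$. Then $V_1',\dots,V_k'$ is a permutation of $V_1,\dots,V_k$. Fix $1\le i\le k$, and assume inductively that $x_r=y_r$ and $v_r=w_r$ for all $r<i$. Then $V_i'=V_j$ for some $j\ge i$, and
$$y_i=x_i-sv_{i-1}\quad\text{for some }s\in F.$$
If $s\ne0$, Lemma 3(a) with $a=y_i$ gives $V_i'\cap V_j=0$, a contradiction. Hence $x_i=y_i$ in $F^n$.

Since $x_i$ is a submersion to the boundary, the two boundaries agree to infinite order at this point. The reflection law then gives $v_i=w_i$, which completes the induction.

Finally, if the reflection points of both trajectories are transcendental, symmetry gives $k=l$. ∎

## 3. Proof of Theorem 2

**(a)** Order the multi-indices first by degree and then lexicographically. Suppose $p$ is not transcendental, and write the boundary near $p$ as a graph over one of the $n$ coordinate hyperplanes. Choose a non-zero real polynomial $P$ of least degree with
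$$P\big(u,(\partial^\beta\hat f)_\beta\big)=0.$$
Let $f_\alpha$ be the last derivative variable occurring in $P$. By minimality, $\partial P/\partial f_\alpha$ does not vanish on these series. Differentiating the equation $r\ge1$ times in $u_1$ therefore expresses $\partial^{\alpha+re_1}\hat f$ rationally in $u$ and earlier derivatives. All the coefficients lie in one finitely generated subfield $k_0\subset\mathbb R$.

Let $m_N$ be the number of series in the list $u_1,\dots,u_d,\ \partial^\beta\hat f$ $(|\beta|\le N)$. We have shown that $m_N$ minus the transcendence degree of this list over $k_0$ tends to infinity with $N$. The same holds over $\mathbb Q$, since $k_0$ has finite transcendence degree. Evaluation at $p$ cannot increase transcendence degree.

So for some $N$, the numerical $N$-jet of $f$ at $p$ lies in a real algebraic subset of $J^N(\mathbb R^d,\mathbb R)$ that is defined over $\mathbb Q$ and has codimension greater than $d$.

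There are countably many such subsets, and each is a finite union of submanifolds of codimension greater than $d$. Passing from the jet of an embedding to the jet of its graph function is a submersion wherever it is defined. By Thom's jet transversality theorem, a residual set of embeddings avoids all these subsets, for all $n$ coordinate projections. This proves (a).

**(b)** A smooth function vanishing on a measurable set has zero Taylor series at every density point of that set. Also, the maps $\rho\mapsto x_j$ are submersions, so almost every ray has only transcendental reflection points. Theorem 1 therefore applies at almost every $\rho\in E$.

**(c)** We first show that equal spectra give equal travelling times.

Consider the map $\rho\mapsto(v_0,v_k)$ on regular rays with $k\ge1$. By Lemma 3(b), its Jacobian has non-zero Taylor series at almost every such ray. By the remark on density points, the Jacobian is non-zero almost everywhere. Together with Sard's theorem, this shows that the spectrum is described almost everywhere by countably many smooth local branches $T(\omega,\theta)$. These branches account for almost every ray that hits $K$. The same holds for $L$.

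If the spectra agree almost everywhere, each branch for $K$ agrees at almost every point with some branch for $L$. Using density points again, they agree there to first order. By (3),
$$dT=x_0\cdot d\omega-x_{k+1}\cdot d\theta.$$
So the first-order jet of a branch determines the incoming and outgoing lines, and then the travelling time. Hence $t_K=t_L$ for almost every ray that hits $K$. By symmetry this also holds for rays that hit $L$, and it is trivial for rays that miss both.

Under either hypothesis, (b) now shows that almost all trajectories coincide. Their reflection points are dense in both accessible boundaries, so $\partial_aK=\partial_aL$.

Suppose the trapped set of $K$ is null. Then almost every phase point of $\Omega_K$ inside $S$ lies on a common trajectory. This gives $\Omega_K\subset\overline{\Omega_L}$ and $\partial K=\partial_aK\subset\partial L$. The connected unbounded set $\Omega_L$ thus misses $\partial K$, and so lies in $\Omega_K$. Hence $K=L$.

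**(d)** Let $L$ be any obstacle with the same travelling times. Theorem 1 gives $l(\rho)\ge k(\rho)$ almost everywhere. Let $\mu$ be Liouville measure on $\mathcal R$, and let $b_d$ be the volume of the unit ball of $\mathbb R^d$. Invariance of the measure gives
$$b_d|\partial K|=\int k\,d\mu\le\int l\,d\mu\le b_d|\partial L|,$$
where the equality uses that the trapped set of $K$ is null. If the areas are equal, then $l=k$ almost everywhere. By Theorem 1 almost all trajectories coincide, and the last paragraph of (c) gives $K=L$. ∎

## 4. Proof of Theorem 3

Suppose that $K\ne L$ have the same lens data. Put
$$I=\overline{K\triangle L},\qquad J=I\cap\overline{\Omega_K}.$$
Outside $I$ the obstacles coincide locally.

Choose a point in one obstacle but not the other. Join $S$ to it in the complement of the other, and stop at the first contact with $K\cup L$. This gives a path $\sigma$ with
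$$\sigma(0)\in S,\quad\sigma([0,1))\subset\Omega_K,\quad\sigma(1)\in J,\quad\sigma([0,1])\cap K\cap L=\emptyset.\tag{5}$$
In particular, the compact set $J$ is non-empty.

Call a phase point $(p,v)$ with $p\in\Omega_K$ *clear* if its forward $K$-trajectory is regular, misses $I$, and goes to infinity. Such a trajectory is also an $L$-trajectory.

### 4.1. The local step

**Lemma 4.** Let $x\in\overline{\Omega_K}$, and let $\phi$ be smooth near $x$ with $\phi(x)=0$ and $N=\nabla\phi(x)\ne0$. If $x\in\partial K$, assume $N\cdot\nu(x)>0$. Suppose that near $x$:

(i) $J\subset\{\phi\le0\}$;

(ii) almost every $(p,v)$ with $p\in\Omega_K$, $\phi(p)>0$ and $v\cdot\nabla\phi(p)>0$ is clear.

Then $x\notin I$.

*Proof.* Put $e=\nu(x)$ if $x\in\partial K$, and $e=N/|N|$ otherwise. For small $s>0$ we have $x+se\in\Omega_K\setminus I\subset\Omega_L$. Hence $x\in\overline{\Omega_L}$.

If $x\in\partial L$, the outward normal of $L$ at $x$ is $e$. To see this, suppose first that $e$ is parallel to $N$. Then for every $w$ with $w\cdot e>0$ we have $x+sw\in\Omega_L$ for small $s>0$, which proves the claim. If $e$ is not parallel to $N$, then $x$ is a limit of points of $\partial K$ with $\phi>0$. The obstacles coincide near those points, and the claim follows by continuity.

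Regard $e$ as vertical. Near $x$, each obstacle is either absent or is the region below a graph with horizontal tangent plane at $x$. Suppose $x\in I$. Then, arbitrarily near $x$, there is an open piece $\Gamma$ of the boundary of one obstacle that lies outside the other.

Consider nearly vertical reflections at points $y\in\Gamma$, and orient both legs away from $y$. Since $e\cdot N>0$, both legs reach the region in (ii) while staying above both obstacles. For almost every such reflection, both legs then continue as clear trajectories. This produces a set of rays of positive measure, so we may choose one on which the lens data agree.

The trajectory of this ray for the other obstacle has the same entry, so it follows the first leg to $y$. It has the same exit, so backward in time it follows the second leg to $y$. It has the same length, so these two visits to $y$ are simultaneous. It therefore changes direction at a point outside its obstacle, a contradiction. ∎

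**Proof of (b).** Let $x$ maximize $\phi$ on $J$. The derivative of $\phi$ along a regular trajectory is non-decreasing, both on segments and at reflections. If it is initially positive, then $\phi$ increases without bound and the trajectory escapes. So Lemma 4 applies to $\phi-\phi(x)$, contradicting $x\in J$. ∎

### 4.2. Sweeping a planar exterior

Assume (a). Short chords are nearly tangent to $\partial K$. By compactness there is therefore $\varepsilon\in(0,1/10]$ such that every segment $[a,b]\subset\overline{\Omega_K}$ with distinct endpoints on $\partial K$ and unit normal $N$ satisfies
$$\max\big(|\nu(a)\cdot N|,\,|\nu(b)\cdot N|\big)\ge2\varepsilon.\tag{6}$$

Choose $r_0>0$ such that $\partial K$ has interior and exterior tangent discs of radius $r_0$ at every point, and $|\nu(q)-\nu(q')|\le|q-q'|/r_0$. Put $\Delta=\operatorname{diam}K$, and fix $\tau>0$ with
$$\tau(1+2\Delta/r_0)\le\varepsilon.\tag{7}$$

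A *gate* is an open segment $c=(a,b)\subset\Omega_K$ with endpoints on $\partial K$, together with a unit normal $N$ such that $\nu(a)\cdot N\ge\varepsilon$ and $\nu(b)\cdot N\ge\varepsilon$.

By (6), we may label the endpoints of a gate so that $\nu(b)\cdot N\ge2\varepsilon$. Take coordinates with $a=0$, $b=(\ell,0)$ and $N=(0,1)$. Define
$$e_t=(\cos t,-\sin t),\qquad N_t=(\sin t,\cos t),$$
and associate with the gate the sector
$$\Sigma_c=\{re_t:0\le r\le\ell,\ 0\le t\le\tau\}.$$

**Lemma 5.** Let $0\le t\le\tau$.

(a) The disc of radius $\varepsilon|\ell e_t-b|$ about $\ell e_t$ lies in $K$.

(b) If $q=re_t\in\Sigma_c\cap\partial K$, then $\nu(q)\cdot N_t\ge\varepsilon$.

*Proof.* (a) Put $h=\ell e_t-b=-|h|N_{t/2}$. By (7), $\nu(b)\cdot N_{t/2}\ge3\varepsilon/2$ and $|h|\le\varepsilon r_0$. Hence
$$|h+r_0\nu(b)|^2\le r_0^2-2\varepsilon r_0|h|\le(r_0-\varepsilon|h|)^2.$$
So the stated disc lies in the interior tangent disc at $b$.

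(b) This is immediate if $\nu(q)\cdot N>1/2$. Otherwise, the unit vector $w$ in the direction of $N-\nu(q)$ satisfies
$$w\cdot N=-w\cdot\nu(q)\ge1/2.$$
The segment $q+[0,r_0]w$ then lies in $K$. It meets the horizontal axis within distance $2\Delta\tau$ of $q$, necessarily outside $c$. Since the abscissa of $q$ lies in $[0,\ell]$, the point $q$ is within $2\Delta\tau$ of an endpoint $z\in\{a,b\}$.

If $\nu(z)\cdot N\ge2\varepsilon$, the conclusion follows from (7). In the remaining case, $z=a$ and $\nu(a)=(\cos\alpha,\sin\alpha)$ with $\varepsilon\le\sin\alpha<2\varepsilon$. Here $\cos\alpha>0$ because $c\subset\Omega_K$.

Now $\nu(a)\cdot e_t=\cos(\alpha+t)>1/2$. So the open exterior tangent disc at $a$ contains $re_t$ for $0<r\le r_0$. This forces $q=a$, and then $\nu(a)\cdot N_t=\sin(\alpha+t)\ge\varepsilon$. ∎

The *children* of $c$ are the components of $\Omega_K\cap[0,\ell]e_\tau$, with normal $N_\tau$. By Lemma 5 they are gates, and their total length is at most $(1-2\varepsilon\sin(\tau/2))\ell$.

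The *initial gates* are the components of $\Omega_K\cap\partial(\operatorname{conv}K)$, with their outward normals. Consider these gates and all their descendants. Their total length is finite.

Let $U$ be the union of their sectors and of $\mathbb R^2\setminus\operatorname{int}\operatorname{conv}K$. Then $U\cap\Omega_K$ is open. Indeed, a point of $\Omega_K$ on the boundary of one of these pieces lies on a gate. One side of that gate is covered by its own sector. The other side is covered by its parent's sector or by the exterior of the convex hull.

**Lemma 6.** $U\cap J=\emptyset$.

*Proof.* Lemma 4 with linear functions $\phi$ shows that $\max_Jx\cdot N<\max_Kx\cdot N$ for every unit vector $N$. Thus $J\subset\operatorname{int}\operatorname{conv}K$.

Call a gate *good* if $\bar c\cap J=\emptyset$ and almost every $(p,v)$ with $p\in c$ and $v\cdot N>0$ is clear. The initial gates are good. We show that if $c$ is good, then $\Sigma_c\cap J=\emptyset$ and the children of $c$ are good.

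Consider a regular trajectory starting at $re_t\in\Sigma_c$ with positive angular momentum $m=r\,v\cdot N_t$. While it stays in the sector, $m$ is constant on segments and increases at reflections, by Lemma 5(b). Also $\dot t=-m/r^2$.

The trajectory cannot reach the vertex, since $r\ge m$. It cannot cross the circular arc, by Lemma 5(a). So it reaches $\bar c$ in finite time, with $t$ strictly decreasing. Almost every such trajectory crosses $c$ at a clear phase point.

If $J$ met $\Sigma_c$, we could choose a point $re_{t_0}\in J\cap\Sigma_c$ with least $t_0$. It would have $t_0>0$ and $0<r<\ell$. The previous paragraph and Lemma 5(b) verify the hypotheses of Lemma 4 for $\phi=t_0-t$, whose gradient is $N_t/r$. This is a contradiction.

Thus $\Sigma_c\cap J=\emptyset$. The same description of trajectories now shows that the children are good. ∎

**End of the proof of (a).** The vertex of every sector lies in $\partial K\setminus I\subset K\cap L$. By (5), the path $\sigma$ stays a positive distance from all these vertices. Since the sector radii have finite sum, $\sigma$ meets only finitely many sectors.

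Hence $\sigma^{-1}(U)$ is closed. It contains $0$, and its intersection with $[0,1)$ is open in $[0,1)$. So $\sigma(1)\in U\cap J$, contradicting Lemma 6. ∎

## 5. Proof of Theorem 4

We build a cavity in which all light from outside is confined to a narrow beam, and then fold the beam with a flat mirror.

**The entrance.** Let $y=\pm h(x)$ be the hyperbola with foci $P_\pm=(0,\pm1)$ and asymptotic slopes $\pm1/1000$. Choose $x_1>0$ with $h(x_1)>1$.

Extend $h|_{[0,x_1]}$ to a smooth function $g$ on an interval $[0,x_*]$, with $g''>0$ and $g'<1/100$, so that the tangent line at $x_*$ passes through $P_-$. This is possible because the intercept $g-xg'$ is positive at $x_1$ and has derivative $-xg''$: it suffices to increase the slope slightly, far enough to the right.

Let $W_\pm$ be the graphs of $\pm g$. Continue them to the right by their tangent half-lines $E_\pm$, which have angles $\pm\theta_*$. Let $D\subset\{x\ge0\}$ be the closed region between these two curves, and let $Z=D\cap\{x=0\}$ be its entrance.

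**Two families of half-lines.** Reflect the pencil of lines from $P_-$ in $W_+$, ignoring $W_-$. The half-line leaving $(x,g(x))$ has angle
$$\theta(x)=2\arctan g'(x)-\psi(x),$$
where $\psi(x)$ is the angle of the vector $(x,g(x))-P_-$. The function $\psi$ decreases from $\pi/2$ to $\theta_*$. So $\theta'>0$, and $\theta$ runs from $-\pi/2$ to $\theta_*$.

These half-lines are disjoint: each passes below the starting point of every later one and has smaller slope. By continuity they cover $D$. They therefore define a continuous angle function $\theta_1$ on $D$. It is smooth up to the boundary for $x>x_*$, because $\theta'>0$. The symmetric family defines $\theta_2(x,y)=-\theta_1(x,-y)$.

By the focal property of the hyperbola, the half-lines of the second family that start at abscissae $x\le x_1$ point directly away from $P_-$. Their angles cover $[0,\pi/2]$, because $h(x_1)>1$. Hence on $W_+\cup E_+$ the angle $\theta_2$ is the direction away from $P_-$. With the symmetric statement, this gives:

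- on $Z$, we have $\theta_1=-\pi/2$ and $\theta_2=\pi/2$;
- on $W_\pm$, reflection interchanges $\theta_1$ and $\theta_2$;
- on $E_\pm$, we have $\theta_1=\theta_2=\pm\theta_*$.

Both functions increase along vertical segments with $x>0$. So $|\theta_1|,|\theta_2|\le\theta_*$ for $x\ge x_*$.

**The beam.** Put
$$B=\{(p,\theta):p\in D,\ \theta_1(p)<\theta<\theta_2(p)\}.$$
A segment in $D$ that has direction $\theta_1$ or $\theta_2$ at one point lies in a half-line of one of the two families. Indeed, the backward continuation of each half-line immediately leaves $D$, except for $E_\pm$, and these lie in half-lines of the opposite family.

By continuity, a directed segment in $D$ that belongs to $B$ at one point belongs to $B$ throughout. In particular it cannot reach $E_\pm$. Reflections in $W_\pm$ also preserve $B$. So a trajectory in $B$ stays in $B$, in both time directions, unless it leaves through $Z$. Every trajectory entering through the interior of $Z$ belongs to $B$.

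**The return mirror.** Take $R$ much larger than $x_*+1$. Let $C$ be the curve through $(10R,0)$ that is everywhere perpendicular to the direction $(\theta_1+\theta_2)/2$. It is a smooth, nearly vertical arc from $E_-$ to $E_+$.

Reflection in $C$ sends $\theta$ to $\pi+\theta_1+\theta_2-\theta$. It therefore maps $B$ to its time reversal. Let $D_0$ be the part of $D$ between $Z$ and $C$. With mirrors only on $W_\pm$ and $C$, every trajectory entering through $Z$ stays in $D_0$ until it leaves through $Z$.

**Folding.** Let $\varsigma(x,y)=(y+R,\,x-R)$ be the reflection in the line $x-y=R$. This line cuts $D_0$ along a segment $G$ into a near part $D'$ and a far part $D''$. Put
$$D_1=D'\cup\varsigma(D''),$$
with mirrors on $W_\pm$, $G$ and $\varsigma(C)$.

Since $D\subset\{|y|\le1+x/100\}$, the set $\varsigma(D'')$ lies in $\{|x-R|\le R/5\}$ and is disjoint from $W_\pm$. The arc $\varsigma(C)$ lies at height about $9R$ and is disjoint from $D'$. Thus $D_1$ is an L-shaped region with all four mirrors on its boundary.

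The trajectories entering $D_1$ through $Z$ are exactly the folded copies of those entering $D_0$. They leave through $Z$ at the same point, in the same direction and at the same time.

**Completing the obstacles.** For $i=0,1$, keep the mirror arcs of $\partial D_i$ and leave $Z$ open. Replace the other boundary arcs by disjoint arcs running outside $D_i$ and joining the mirrors smoothly. At the right ends of $W_\pm$ this is done by continuing the strictly convex graph of $g$ and its mirror image. The arcs $C$, $G$ and $\varsigma(C)$ are continued beyond the edges of the beam. No trajectory entering through $Z$ meets the added arcs.

Close both curves by the same smooth outer arc. It leaves the endpoints of $Z$ to the left along the hyperbola, avoids the negative $x$-axis, and passes around both cavities. The two resulting Jordan curves bound C-shaped obstacles $K$ and $L$.

These obstacles coincide outside the cavities, and the cavities return light identically. So their lens data agree. Rays close to the one arriving along the $x$-axis from the left reflect once in $K$, at $C$. They reflect three times in $L$, at $G$, $\varsigma(C)$ and $G$. In particular, $(R,0)$ lies in $\partial_aL$ and in $\Omega_K$. ∎
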